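\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\acc}{q_{\mathrm{acc}}}
\newcommand{\rej}{q_{\mathrm{rej}}}
\newcommand{\via}{\mathrm{via}}
\newcommand{\gin}{\mathrm{in}}
\newcommand{\gout}{\mathrm{out}}

\title{The Exact Growth Rate of the Lookahead\\ Needed to Win Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a delay game, one of the two players sees a stretch of her opponent's future moves before she has to answer. Suppose the winning condition is given by a deterministic parity automaton with $n$ states and $k$ colors. Klein and Zimmermann showed that lookahead $2^{n^2k+1}$ suffices whenever any lookahead does, and that lookahead $2^{\Omega(n)}$ can be necessary.

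We improve both bounds and make them meet. For all $2\le k\le n$, the worst-case lookahead is $k!\,(k+3)^{n-k}$, up to a factor that is polynomial in $k$ and independent of $n$. Hence it is $\Theta((k+3)^n)$ for every fixed $k$, and $n!$ up to a polynomial factor if the number of colors is unrestricted. It is $\Theta(4^n)$ for safety and B\"uchi conditions and $\Theta(5^n)$ for co-B\"uchi conditions. The proof also yields an algorithm that solves delay games in time $2^{\bigo(n\log k)}$.
\end{abstract}

\section{Introduction}

A reactive system has to answer an unending stream of inputs so that a specification is met, whatever the inputs are. Constructing such a system amounts to winning an infinite game against the environment. For $\omega$-regular specifications, B\"uchi and Landweber~\cite{BL69} showed how to find the winner of this game together with a winning strategy.

\subsection{Delay Games}

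If the system has a buffer, it may read ahead before it answers. Delay games model this: Player~$I$ supplies input letters, Player~$O$ supplies output letters, and her answers lag behind by a prescribed amount. More lookahead can only help her. Since a buffer has to be paid for, one wants to know at which size it stops helping.

\subsection{Related Work}

Delay games go back to Hosch and Landweber~\cite{HL72}. For winning conditions given by deterministic parity automata, Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that doubly-exponential lookahead is as good as unbounded lookahead. Klein and Zimmermann~\cite{KZ16} lowered this to $2^{n^2k+1}$ for automata with $n$ states and $k$ colors.\footnote{The first published version of~\cite{KZ16} claimed $2^{nk+1}$. The corrected version withdraws that claim because of a gap in its proof.} They also constructed safety automata that require lookahead $2^{\Omega(n)}$, and they proved that solving delay games is \textsc{ExpTime}-complete.

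Later work treats finite-state strategies~\cite{WZ20}, temporal logics and alternating automata~\cite{KZ16b}, conditions with costs~\cite{Z17}, weak Muller conditions~\cite{WZ22}, and games under delayed control~\cite{FKWZ25}. Zimmermann~\cite{Z20} approximates the minimal lookahead of a given game, using $2^{n^2k+1}$ to delimit the search. To our knowledge, the gap between the linear exponent in the lower bound and the quadratic one in the upper bound has remained open even for safety conditions. Neither was it known whether the number of colors affects the lookahead.

\subsection{Our Contribution}

Let $\Lambda(n,k)$ be the least $d$ with the following property: whenever Player~$O$ wins, with some lookahead, a delay game given by a deterministic parity automaton with at most $n$ states and at most $k$ colors, she wins it with constant lookahead $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that for all $2\le k\le n$,
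\[
k!\,(k+3)^{n-k-c}\;\le\;\Lambda(n,k)\;\le\;k!\,(k+3)^{n-k+c}.
\]
For deterministic automata with $n$ states, the corresponding quantity is $\Theta(4^n)$ under safety or B\"uchi acceptance and $\Theta(5^n)$ under co-B\"uchi acceptance.
\end{thm}

In particular, $\Lambda(n,k)=2^{\Theta(n\log k)}$ in the whole range. Figure~\ref{fig:results} compares the bounds.

First, we prove the lower bound. We build on the \emph{bad pairs} of Klein and Zimmermann, which force Player~$I$ to run a binary counter. Our counter has up to $k+3$ values per digit and still uses only one state per digit. The value of a digit is stored in the largest color a run has seen, and it is tested by the acceptance condition.

Second, we prove the upper bound. As in~\cite{KZ16}, we pump the moves of Player~$I$. The exponent $n^2$ arises there because one waits until the behaviors of the automaton from all $n$ states repeat simultaneously. We show that it suffices to wait for repetitions of two behaviors at a time, and that these two can be taken almost equal. Reductions to pairs are familiar from other settings, such as Paz's bound for products of stochastic matrices~\cite{Paz71} and the two-token game of Bagnol and Kuperberg~\cite{BK18}. We use no results from these works.

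Third, the delay-free game behind the upper bound has only $2^{\bigo(n\log k)}$ positions. It yields an algorithm with that running time, whereas the algorithm of~\cite{KZ16} enumerates $2^{\Omega(n^2)}$ behaviors.

\begin{figure}[h]
\centering
\begin{tabular}{lccc}
acceptance & lower bound~\cite{KZ16} & upper bound~\cite{KZ16} & this paper\\
\toprule
safety, B\"uchi & $2^{\Omega(n)}$ & $2^{2n^2+1}$ & $\Theta(4^n)$\\
co-B\"uchi & $2^{\Omega(n)}$ & $2^{2n^2+1}$ & $\Theta(5^n)$\\
parity, $k$ colors & $2^{\Omega(n)}$ & $2^{n^2k+1}$ & $k!\,(k+3)^{n-k\pm\bigo(1)}$\\
parity & $2^{\Omega(n)}$ & $2^{n^3+1}$ & $n!\,n^{\pm\bigo(1)}$\\
\bottomrule
\end{tabular}
\caption{Worst-case lookahead for deterministic automata with $n$ states.}
\label{fig:results}
\end{figure}

\section{Preliminaries}

\subsection{Automata}

An automaton $\aut=(Q,\Sigma_I\times\Sigma_O,q_I,\delta,\col)$ is always deterministic and complete, and $\col$ assigns a color to every state. A run is accepting if the largest color it visits infinitely often is even. We write $L(\aut)$ for the accepted language. Adding $2$ to all colors changes nothing, so we take colors to be positive integers. B\"uchi automata have colors in $\{1,2\}$ and co-B\"uchi automata have colors in $\{2,3\}$. A safety automaton is a B\"uchi automaton whose states of color $1$ are sinks.

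A \emph{path} on an input word $a_1\cdots a_\ell\in\Sigma_I^*$ is a sequence of states $q_0\cdots q_\ell$ such that each $q_i$ with $i\ge1$ equals $\delta(q_{i-1},\binom{a_i}{b})$ for some $b\in\Sigma_O$. Its \emph{color} is the maximum of $\col(q_1),\dots,\col(q_\ell)$, and is $1$ if $\ell=0$.

Besides the usual order $\le$, we use the reward order of V\"oge and Jurdzi\'nski~\cite{VJ00},
\[
\cdots\prec5\prec3\prec1\prec2\prec4\prec6\prec\cdots,
\]
which ranks colors by how good they are for Player~$O$. The symbols $\vee$ and $\wedge$ denote maximum and minimum with respect to $\preceq$. The symbols $\max$ and $\limsup$ always refer to $\le$, and we abbreviate $\max\{u,v\}$ by $u\odot v$. The map $u\mapsto c\odot u$ is monotone with respect to $\preceq$, because it collapses the $\preceq$-interval $\{1,\dots,c\}$ to one of its points. If the colors under consideration are at most $h$, then $\bot$ denotes the least odd integer greater than $h$. Thus $\bot\prec u$ for every $u\le h$.

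\subsection{Games with Delay}

Let $f$ be a delay function, that is, a map from $\{0,1,2,\dots\}$ to the positive integers. In round $i$ of the game $\Gamma_f(L(\aut))$, Player~$I$ appends $f(i)$ letters to an input word $\alpha$, and then Player~$O$ appends one letter to an output word $\beta$. She wins the play if $\binom{\alpha}{\beta}\in L(\aut)$. Both players see all earlier moves, and a player \emph{wins} the game if he or she has a winning strategy.

If $f(0)=d$ and $f(i)=1$ for $i>0$, we speak of \emph{constant lookahead} $d$ and write $\Gamma_d(L(\aut))$. In this game there are exactly $d$ unanswered input letters whenever Player~$O$ moves. It is a parity game on a finite graph, so one of the players wins it.

\section{Lower Bounds on the Lookahead}

In the games of this section, Player~$O$ has to pick one of two sides, and Player~$I$ later attacks one of them. To keep his attack out of her sight, he has to stall. He can only do so by counting, and any mistake in counting either rescues her or lets her pick a side again.

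\begin{thm}\label{thm:lower}
There is a constant $\gamma>0$ such that for all $k\ge1$ and $n\ge k+9$ there is an automaton $\aut$ with $n$ states such that
\begin{itemize}
\item $\aut$ is a safety automaton if $k=1$, and has colors in $\{2,\dots,k+1\}$ if $k\ge2$,
\item Player~$O$ wins $\Gamma_d(L(\aut))$ for some $d$, but
\item Player~$I$ wins $\Gamma_d(L(\aut))$ for every $d\le\gamma\cdot k!\,(k+3)^{n-k-9}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $m=n-10$ and $h=k+1$. The states are
\begin{itemize}
\item the \emph{digits} $1,\dots,m$, with $\col(j)=\max\{k+2-j,\,2\}$,
\item six \emph{hubs} $(x,i)$, where $x\in\{\sA,\sB\}$ is a \emph{side} and $i\in\{1,2,3\}$,
\item the initial state $q_I$, an auxiliary state $e$, and two sinks $\acc$ and $\rej$.
\end{itemize}
The sink $\rej$ has color $1$ if $k=1$ and color $3$ otherwise. The hubs, $q_I$, $e$, and $\acc$ have color $2$.

\medskip\noindent\emph{Labels and instructions.}
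The \emph{labels} of digit $j$ are $\bot$ and the colors $\col(j),\dots,h$, ordered by $\preceq$. If $\col(j)=2$, the two sides are labels too, and they are inserted directly below $2$:
\[
\bot\prec\cdots\prec5\prec3\prec\sA\prec\sB\prec2\prec4\prec\cdots.
\]
Where a side is used as a color, it counts as $2$. Digit $j$ has $\ell_j=j+1$ labels if $j<k$, and $\ell_j=k+3$ labels otherwise. In both cases $\ell_j\le j+3$.

Fix an absolute constant $j_0$ with $\sum_{j\ge j_0}(j+2)\,2^{-\lfloor(j-1)/10\rfloor}\le1$, and let $\gamma=\prod_{1\le j<j_0}(j+3)^{-1}$. Then
\[
\Pi:=\prod_{j=j_0}^m\ell_j\;\ge\;\gamma\prod_{j=1}^m\ell_j\;=\;\gamma\cdot k!\,(k+3)^{n-k-9}.
\]
An \emph{instruction} is a pair $\iota=(j,u)$, where $j_0\le j\le m$ and $u$ is a label of $j$ that is not the largest one. We write $u^+$ for the next label of $j$. If $u$ is a color, let $\bar u=u+1$ for even $u$ and $\bar u=u-1$ for odd $u$. Then $2\le\bar u\le h$, and
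\begin{equation}\label{eq:test}
u\odot\bar u\text{ is odd},\qquad c\odot\bar u\text{ is even for every color }c\succ u.
\end{equation}

For a color $c$, let $\via(j,c)$ be the digit $k+2-c$ if $c>\col(j)$, and the state $e$ otherwise. In the first case, this digit has color $c$ and is smaller than $j$. Put $\gin(\iota)=\via(j,u^+)$ and, if $u$ is a color, $\gout(\iota)=\via(j,\bar u)$.

An instruction $\iota$ will be spelled by three letters $\iota^1\iota^2\iota^3$. To enforce this, we use sets $E_\iota,F_\iota\subseteq\{1,\dots,j-1\}$ that contain neither $\gin(\iota)$ nor $\gout(\iota)$ and satisfy
\begin{equation}\label{eq:code}
E_\iota\cap F_\kappa=\emptyset\quad\Longleftrightarrow\quad\iota=\kappa.
\end{equation}
These exist. By Kraft's inequality and the choice of $j_0$, there is a prefix-free binary code in which every instruction $(j,u)$ has a code word of length $\lfloor(j-1)/10\rfloor$. Represent the value $\beta\in\{0,1\}$ of the $i$-th bit by the five digits $10(i-1)+5\beta+1,\dots,10(i-1)+5\beta+5$. Let $E_\iota$ collect the digits representing the bits of the code word of $\iota$, let $F_\iota$ collect those representing the opposite bits, and remove $\gin(\iota)$ and $\gout(\iota)$ from both sets. The code words of distinct instructions differ in some bit, and at most four of the five digits for that bit have been removed. This gives~\eqref{eq:code}.

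\medskip\noindent\emph{Transitions.}
The input alphabet consists of the letters $\iota^1,\iota^2,\iota^3$ for all instructions $\iota$, and of two \emph{attacks} $\#_\sA$ and $\#_\sB$. The output alphabet is $Q$: Player~$O$ names the next state. If the move she names from a non-sink state is not listed below, the automaton goes to $\rej$. Let $\iota=(j,u)$.
\begin{itemize}
\item On every letter $\iota^i$, the state $q_I$ and all digits greater than $j$ may stay. The hub $(x,i)$ may move to $(x,i+1)$, where $(x,4)$ means $(x,1)$. Every hub $(x,i')$ with $i'\ne i$ may move to $\acc$.
\item On $\iota^1$, in addition, digit $j$ may stay. The hub $(x,1)$ may move to any digit in $E_\iota$. It may also move to $\gin(\iota)$, unless $u^+$ is the side opposite to $x$.
\item On $\iota^2$, in addition, $(x,2)$ may move to any digit in $E_\iota$, the digits in $F_\iota$ may move to $\acc$, and $\gin(\iota)$ may move to $j$. Digit $j$ may move to $\acc$ if $u=\bot$, to $(u,3)$ if $u$ is a side, and to $\gout(\iota)$ if $u$ is a color.
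\item On $\iota^3$, in addition, digit $j$ may stay, the digits in $F_\iota$ may move to $\acc$, and $\gout(\iota)$, if defined, may move to $q_I$.
\item On $\#_x$, every hub other than $(x,1)$ may move to $\acc$, and $q_I$ may move to $(\sA,1)$ or $(\sB,1)$.
\end{itemize}

We identify $\iota$ with the word $\iota^1\iota^2\iota^3$. Consider a path on a sequence of instructions that starts in $(x,1)$ and avoids $\rej$. It never uses a move from a hub into $E_\iota$, as the next letter would lead to $\rej$. So it stays in the hubs of side $x$ until it possibly \emph{enters} digit $j$ during an instruction $(j,u)$. This is possible unless $u^+$ is the opposite side, and the path then has color $u^+$. It waits in $j$ until the next instruction for a digit $j'\ge j$. That instruction must be of the form $(j,v)$, and the path \emph{leaves} the digit as follows:
\begin{equation}\label{eq:leave}
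\begin{cases}
\text{it reaches }\acc&\text{if }v=\bot,\\
\text{it reaches }(v,1)\text{ with color }u^+&\text{if $v$ is a side},\\
\text{it reaches }q_I\text{ with color }u^+\odot\bar v&\text{if $v$ is a color}.
\end{cases}
\end{equation}
Call two occurrences $(j,u)$ and $(j,v)$, in this order, \emph{linked} if all instructions between them concern smaller digits. They form a \emph{bad pair} if moreover $v\prec u^+$.

A sequence of instructions without a bad pair is shorter than $\Pi$. Indeed, digit $m$ occurs at most $\ell_m-1$ times in it. This cuts the sequence into at most $\ell_m$ pieces, each of which is shorter than $\Pi/\ell_m$ by induction on the number of digits.

Conversely, let $W_j$ be empty for $j<j_0$, and otherwise let
\[
W_j=W_{j-1}\,(j,u_1)\,W_{j-1}\,(j,u_2)\cdots(j,u_{\ell_j-1})\,W_{j-1},
\]
where $u_1\prec u_2\prec\cdots$ are the labels of $j$. Then $W=W_m$ consists of $\Pi-1$ instructions, and all its linked occurrences satisfy $v=u^+$.

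\medskip\noindent\emph{Player~$I$ wins if $d\le\Pi$.}
He plays $\#_\sA W\,\#_{x_1}W\,\#_{x_2}W\cdots$, where $x_i$ is the side to which Player~$O$ moved on the preceding attack. He learns $x_i$ in time, as $W$ has at least $d-1$ letters.

Consider a run that avoids $\rej$ and is in $(x,1)$ at the beginning of a copy of $W$. Whenever it leaves a digit during $W$, we have $v=u^+\ne\bot$ in~\eqref{eq:leave}. If $v$ is a side, then $v=x$, since the run could not have entered the digit otherwise. So it is back on side $x$, having seen only color $2$. If $v$ is a color, then by~\eqref{eq:test} the run reaches $q_I$ with an odd color, and it stays there until the end of $W$. The latter case has to occur, because $\#_x$ leads from $(x,1)$ and from all digits to $\rej$. Thus the run decomposes into infinitely many finite paths of odd color, and it is rejecting.

\medskip\noindent\emph{Player~$O$ wins if $d=6\Pi$.}
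We claim that every input word $w$ of length $3\Pi$ has a \emph{good} side $x$. This means that on some non-empty prefix of $w$, starting from $(x,1)$, there is
\begin{enumerate}
\item[(a)] a path to $\acc$, or
\item[(b)] a path of even color to $q_I$, or
\item[(c)] a path of even color to $(\sA,1)$ and a path of even color to $(\sB,1)$.
\end{enumerate}
Cut $w$ into triples of letters. Suppose that some triple is not an instruction, and stay in the hubs until the first such triple. If it begins with an attack, the side that is not attacked satisfies~(a). If it contains an attack elsewhere, or a letter with the wrong superscript, both sides satisfy~(a). Otherwise it contains consecutive letters $\iota^i\kappa^{i+1}$ with $\iota\ne\kappa$, and a move into $E_\iota\cap F_\kappa$ gives~(a).

It remains to consider a sequence of $\Pi$ instructions. It contains a bad pair $(j,u),(j,v)$. We enter $j$ at the first of these two instructions and apply~\eqref{eq:leave}. If $v=\bot$, we obtain~(a). If $v$ is a color, we obtain~(b) from~\eqref{eq:test}. If $v$ is a side, then $u^+\succ v$ counts as an even color, and $j$ can be entered from the side opposite to $v$. From that side one can thus either switch to $v$ or stay, which is~(c). This proves the claim.

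Player~$O$ waits in $q_I$ for an attack. She then moves to a side that is good for the next $3\Pi$ letters and follows the corresponding path. In case~(c), she takes the path to a side that is good for the $3\Pi$ letters after the prefix, and continues in the same way. Her lookahead suffices for these decisions. The run either ends up staying in $q_I$ or $\acc$, or decomposes into finite paths of even color. Hence it is accepting.
\end{proof}

\section{Upper Bounds on the Lookahead}

Throughout this section, $\aut$ has $n$ states and colors in $\{1,\dots,h\}$, where $h\ge2$. Let
\[
\mu(q)=\max\{\col(q),2\},\qquad \nu(q)=h+1-\mu(q),\qquad M=\prod_{q\in Q}\bigl(\nu(q)+3\bigr).
\]

\begin{thm}\label{thm:upper}
There is a number $d=\bigo(h^5M)$, with an absolute implied constant, such that the following are equivalent:
\begin{enumerate}
\item Player~$O$ wins $\Gamma_f(L(\aut))$ for some delay function $f$.
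\item Player~$O$ wins $\Gamma_d(L(\aut))$.
\end{enumerate}
\end{thm}

We describe what Player~$O$ can achieve on the unanswered letters by a vector. Suppose her options are covered by two vectors, and some word preserves both. Then Player~$I$ can repeat this word until her answers reveal which of the two is relevant, however large her lookahead is. We first show that such binary decisions can replace the choice among $n$ states. Then we build a delay-free game from them and relate it to the delay game.

\subsection{Vectors}

Let $V=\{1,\dots,h\}\cup\{\bot\}$. A \emph{vector} is a map $X\colon Q\to V$. The entry $X(q)$ should be read as a $\preceq$-upper bound on the color with which $q$ can be reached, where $\bot$ means that $q$ cannot be reached. Orders and operations apply to vectors entrywise. For $w\in\Sigma_I^*$, the vector $Xw$ is given by
\[
(Xw)(q')=\bigvee\{X(q)\odot c\mid\text{there is a path of color $c$ from $q$ to $q'$ on $w$}\},
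\]
with $\bigvee\emptyset=\bot$. We have $X\varepsilon=X$, $X(ww')=(Xw)w'$, and $(X\vee Y)w=Xw\vee Yw$. A \emph{loop} of $X$ is a non-empty word $y$ with $Xy\preceq X$. We write $X[p]$ for the vector that agrees with $X$ at $p$ and is $\bot$ elsewhere.

For $2\le r\le h+1$ and $u\in V$, let $\pi_ru$ be the $\preceq$-largest integer $v$ with $v\ge r$ and $v\preceq u$. Explicitly, $\pi_ru=u$ if $u\ge r$, and otherwise $\pi_ru$ is the least odd integer that is at least $r$. So $\pi_r$ sharpens a bound once the color is known to be at least $r$. The map $\pi_r\colon V\to V$ is $\preceq$-monotone, $\pi_{r+1}\pi_r=\pi_{r+1}$, and $\pi_{h+1}$ is constantly $\bot$.

\begin{lem}\label{lem:ops}
Let $\Phi(X,Y)$ be one of the expressions
\[
X\vee Y,\qquad o\odot X\ \ (o\in V\text{ odd}),\qquad X\wedge(j\odot Y)\ \ (j\ge2\text{ even}),\qquad\pi_rX.
\]
If $Xw\preceq X'$ and $Yw\preceq Y'$, then $\Phi(X,Y)w\preceq\Phi(X',Y')$.
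\end{lem}

\begin{proof}
The inequality $Xw\preceq X'$ says that $c\odot X(q)\preceq X'(q')$ for every path of color $c$ from $q$ to $q'$ on $w$. Each $\Phi$ is a $\preceq$-monotone map from $V^2$ to $V$. It therefore suffices to check that $c\odot\Phi(u,v)\preceq\Phi(c\odot u,c\odot v)$. For the first three expressions, the two sides are equal. For the last one, note that $c\odot\pi_ru\ge r$ and $c\odot\pi_ru\preceq c\odot u$.
\end{proof}

\subsection{Closed Sets of Vectors}

A set $\cl$ of vectors is \emph{closed} if it has the following two properties.
\begin{enumerate}
\item[(C1)] If $Y\in\cl$ and $Xw\preceq Y$ for some possibly empty word $w$, then $X\in\cl$.
\item[(C2)] If $Y,Z\in\cl$ have a common loop, then $Y\vee Z\in\cl$.
\end{enumerate}
The next lemma is the combinatorial core of the upper bound.

\begin{lem}\label{lem:key}
There is a number $N=\bigo(h^5M)$ with $N\ge M$ such that the following holds. Let $\cl$ be closed, let $w\in\Sigma_I^N$, and let $X$ be a vector whose entries are at least $2$ and not all $\bot$. If $X[p]w\in\cl$ for every $p$ with $X(p)\ne\bot$, then $X\in\cl$.
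\end{lem}

For the proof, fix a closed set $\cl$ and a word $w=a_1\cdots a_N$, of arbitrary length for now. A \emph{trajectory} is a sequence $Y=(Y^1,\dots,Y^N)$ of vectors with $Y^ta_{t+1}\preceq Y^{t+1}$ for all $t<N$ and $Y^t(q)\ge\mu(q)$ for all $t$ and $q$. The operations of Lemma~\ref{lem:ops}, applied at every time $t$, turn trajectories into trajectories. Here we also use that they satisfy $\Phi(u,v)\ge\min\{u,v\}$.

A pair $(Y,Z)$ of trajectories is \emph{thin} if the set
\[
\{(Y^t(q),Z^t(q))\mid 1\le t\le N,\ q\in Q,\ Y^t(q)\ne Z^t(q)\}
\]
has at most two elements. A time $t$ is \emph{final} for $(Y,Z)$ if the value $(Y^t,Z^t)$ does not occur again at a later time. For a thin pair, $(Y^t(q),Z^t(q))$ has $\nu(q)+1$ possible values with equal components and at most two others. Hence a thin pair has at most $M$ final times. We now show that an arbitrary join can be obtained from thin pairs.

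\begin{lem}\label{lem:thin}
For all trajectories $Y$ and $Z$ there is a set of $\bigo(h^3)$ thin pairs with the following properties.
\begin{enumerate}
\item If $Y^t(q)=Z^t(q)$, then the two trajectories of each pair agree at time $t$ and state $q$.
\item If $Y^t,Z^t\in\cl$ and $t$ is not final for any of the pairs, then $Y^t\vee Z^t\in\cl$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S=Y\vee Z$. For every $r\in\{2,\dots,h\}$ we define $\bigo(h^2)$ pairs. Put $H=\pi_{r+1}S$.

The first pair is
\begin{equation}\label{eq:split}
(\pi_rY\vee H,\ \pi_rZ\vee H).
\end{equation}
Its two trajectories lie between $H$ and $\pi_rS$, their entries are at least $r$, and their join is $\pi_rS$. Where $\pi_rS$ has an entry greater than $r$, it agrees with $H$, so the two trajectories agree. Where it has the entry $r$, both have an entry in $\{r,\pi_{r+1}r\}$. Hence the pair is thin.

Next, for each $U\in\{\pi_rY,\pi_rZ\}$, we construct a $\preceq$-increasing chain of $\bigo(h^2)$ trajectories from $U$ to $U\vee H$ whose consecutive members $T\preceq T'$ satisfy:
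\begin{equation}\label{eq:chain}
(T,T')\text{ is thin, and every entry of $T'$ that differs from $T$ is greater than $r$.}
\end{equation}
These pairs $(T,T')$ are the remaining pairs for $r$.

For odd $o\in V$, let $U_o=U\vee(o\odot H)$. Then $U=U_\bot\preceq\dots\preceq U_3\preceq U_1=U\vee H$. For odd $o<\bot$, we refine the step from $U_{o+2}$ to $U_o$ by
\[
T_j=U_o\wedge(j\odot U_{o+2}),\qquad j=2,4,\dots,o+3.
\]
All entries of these trajectories are at least $r$. Fix a time and a state, and let $u$, $v$, and $\eta$ be the entries of $U_{o+2}$, $U_o$, and $H$ there. If $u=v$, then every $T_j$ has this entry, as $j\odot u\succeq u$. Otherwise $u\prec v$, which forces $\eta\le o+1$. Consequently, $u\succeq o+2$ and $v=o\odot\eta\in\{o,o+1\}$. In particular, $v\ge\eta>r$. This leaves two cases.
\begin{itemize}
\item We have $u=o+2$. Then $T_j$ has the entry $o+2$ for $j\le o+1$, and the entry $v$ for $j=o+3$.
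\item We have $u\le o$ and $v=o+1$. Then $T_j$ has the entry $j\odot u$ for $j\le o+1$, and keeps the entry $o+1$ for $j=o+3$.
\end{itemize}
Thus $T_2=U_{o+2}$ and $T_{o+3}=U_o$. For $j<o+1$, the step from $T_j$ to $T_{j+2}$ only changes entries $j$ or $j+1$ into $j+2$. The last step only changes entries $o+2$ into $o$ or $o+1$. In both cases the new entries are greater than $r$. This proves~\eqref{eq:chain}.

For the first property, suppose that $Y$ and $Z$ agree at some time and state. Then $\pi_rY$, $\pi_rZ$, and $\pi_rS$ agree there, and hence so do all members of the two chains. This includes the two trajectories in~\eqref{eq:split}.

For the second property, observe that if $t$ is not final for a pair, then its two vectors at time $t$ have a common loop, namely the part of $w$ up to the repetition. We show $\pi_rS^t\in\cl$ for $r=h+1,h,\dots,2$. This suffices, since $\pi_2S=S$. For $r=h+1$, the claim follows from $\pi_{h+1}S^t\preceq Y^t$ and~(C1).

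Now let $r\le h$ and assume $H^t\in\cl$. Both chains start in $\cl$ at time $t$, because $\pi_rY^t\preceq Y^t$ and $\pi_rZ^t\preceq Z^t$. Let $T\preceq T'$ be consecutive members of a chain with $T^t\in\cl$. By~\eqref{eq:chain},
\[
T'=T\vee\pi_{r+1}T'.
\]
From $T'\preceq S$ we get $\pi_{r+1}(T')^t\preceq H^t$, so $\pi_{r+1}(T')^t\in\cl$. By Lemma~\ref{lem:ops}, the common loop of $T^t$ and $(T')^t$ is also a loop of $\pi_{r+1}(T')^t$. Therefore~(C2) yields $(T')^t\in\cl$. It follows that both chains end in $\cl$ at time $t$. Applying~(C2) to the pair~\eqref{eq:split} gives $\pi_rS^t\in\cl$.
\end{proof}

Applying Lemma~\ref{lem:thin} $n-1$ times would prove Lemma~\ref{lem:key} with $N=\bigo(nh^3M)$. To remove the factor $n$, we use that among many vectors, most contribute only few entries to the join.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $P_0=\{p\mid X(p)\ne\bot\}$. Assume that $X[p]w\in\cl$ for all $p\in P_0$, but $X\notin\cl$. We show that this implies $N=\bigo(h^5M)$. Every larger $N$ is then as required.

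For non-empty $P\subseteq P_0$, define the trajectory $S_P$ by $S_P^t=\bigvee_{p\in P}X[p]a_1\cdots a_t$. By~(C1), we have $S_{\{p\}}^t\in\cl$ and $S_{P_0}^t\notin\cl$ for all $t$, and $S_P^t\notin\cl$ implies $S_P^{t+1}\notin\cl$. So we can choose sets $P_0\supseteq P_1\supseteq\dots\supseteq P_N$, where $P_t$ is an inclusion-minimal non-empty subset of $P_{t-1}$ with $S_{P_t}^t\notin\cl$. These sets have at least two elements, and there is at most one set of each size.

Fix one such set $P$. Let $g=\lfloor|P|/2\rfloor$, and fix $g$ disjoint two-element subsets $\{p,p'\}$ of $P$. For each of them, apply Lemma~\ref{lem:thin} to $S_{P\setminus\{p\}}$ and $S_{P\setminus\{p'\}}$, whose join is $S_P$. This gives $\bigo(gh^3)$ thin pairs in total.

Consider a time $t\ge1$ with $P_t=P$. The sets
\[
D_p=\{q\mid S^t_{P\setminus\{p\}}(q)\ne S_P^t(q)\},\qquad p\in P,
\]
are pairwise disjoint, since $q\in D_p$ means that $p$ alone attains the join at $q$. Hence one of the fixed subsets satisfies $|D_p\cup D_{p'}|\le n/g$. By minimality of $P$, the vectors $S^t_{P\setminus\{p\}}$ and $S^t_{P\setminus\{p'\}}$ are in $\cl$, while their join is not. They agree outside $D_p\cup D_{p'}$. By Lemma~\ref{lem:thin}, the time $t$ is final for one of our thin pairs, and the two vectors of that pair differ in at most $n/g$ states at time $t$.

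We count such times for a single thin pair. Different final times give different values of the pair. These values lie in a product set of size $M$, in which state $q$ has $\nu(q)+1$ options with equal components and two options with different components. So there are at most $M$ such times.

For $g\ge h+2$ we obtain a better bound. In a uniformly random element of the product set, the number of states with different components is a sum of independent indicator variables. Its mean $\xi$ is at least $2n/(h+2)$, so $n/g\le\xi/2$. By the Chernoff bound, the sum is at most $\xi/2$ with probability at most $\exp(-\xi/8)$. Hence there are at most $M\exp(-n/(4h+8))$ such times.

Summing over the possible sizes of $P$ yields
\[
N\le\bigo(h^3)\cdot M\cdot\Bigl((2h+4)^2+n^2\exp\bigl(-\tfrac{n}{4h+8}\bigr)\Bigr)=\bigo(h^5M),
\]
where we used that $z^2\exp(-z)\le1$ for all $z\ge0$.
\end{proof}

\subsection{A Delay-free Game}

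The game $\game(\aut)$ is played in rounds $i=0,1,2,\dots$, and round $i$ starts with a vector $X_i$. The vector $X_0$ has the entry $1$ at $q_I$ and $\bot$ elsewhere. A round has four steps.
\begin{enumerate}
\item Player~$I$ picks a vector $X_i'$ that has a loop and equals $X_iu$ for some word $u$. Such a vector exists, as there are only finitely many vectors.
\item Player~$O$ picks $r_i\in\{2,\dots,h\}$. The \emph{current vector} becomes $\pi_{r_i}X_i'$.
\item As often as he likes, Player~$I$ changes the current vector $Y$ in one of two ways.
\begin{itemize}
\item He \emph{advances} to a vector $Y'$ such that $Yw\preceq Y'$ for some word $w$.
\item He \emph{splits} $Y=Y'\vee Y''$ into two vectors with a common loop, and Player~$O$ picks one of them.
\end{itemize}
\item Player~$I$ picks $x_i\in\{r_i,\dots,h\}$ such that all entries of the current vector are at least $x_i$. Replacing every entry $x_i$ of this vector by $1$ gives $X_{i+1}$.
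\end{enumerate}
Player~$I$ wins as soon as the current vector is constantly $\bot$. He also wins if there are infinitely many rounds and $\limsup_ix_i$ is odd. Player~$O$ wins all other plays, including those that stay in step~3 forever.

The next two lemmas transfer winning strategies of Player~$I$ from a delay game with bounded lookahead to $\game(\aut)$, and from there to every delay game. Let $N$ be as in Lemma~\ref{lem:key}.

\begin{lem}\label{lem:toG}
If Player~$I$ wins $\Gamma_{3N}(L(\aut))$, then he wins $\game(\aut)$.
\end{lem}

\begin{proof}
While playing $\game(\aut)$, Player~$I$ builds a play of $\Gamma_{3N}(L(\aut))$ that follows his winning strategy and in which he chooses the answers of Player~$O$ himself. He maintains the following situation at the start of round $i$.
\begin{itemize}
\item The answered letters lead $\aut$ to a state $p_i$, and the $3N$ unanswered letters begin with a word $w_i$ of length at most $N$.
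\item For every $q$ with $X_i(q)\ne\bot$, there is a path from $p_i$ to $q$ on $w_i$ whose color $c$ satisfies
\begin{equation}\label{eq:witness}
X_i(q)\le c\le X_i(q)\odot x_{i-1}.
\end{equation}
\end{itemize}
This holds initially with $p_0=q_I$, $w_0=\varepsilon$, and $x_{-1}=1$.

Consider the vectors $X_iu$, where $u$ ranges over the non-empty prefixes of the $N$ letters following $w_i$. Their entries at $q$ are at least $\col(q)$, so they take at most $\prod_q(\nu(q)+2)<N$ values. Hence two of them coincide, and Player~$I$ can pick a vector $X_i'=X_iu$ with a loop. By concatenating paths, the second item above also holds for $X_i'$ and $w_iu$ in place of $X_i$ and $w_i$.

Player~$O$ picks $r_i$. Let $Y=\pi_{r_i}X_i'$. If $Y$ is constantly $\bot$, Player~$I$ has won. Otherwise, let $w_{i+1}$ consist of the $N$ letters following $w_iu$. Let $\cl$ be the set of vectors from which Player~$I$ can force, by finitely many moves of step~3, a vector $Y[p]w_{i+1}$ with $Y(p)\ne\bot$. The rules of step~3 make $\cl$ closed, so $Y\in\cl$ by Lemma~\ref{lem:key}. Player~$I$ forces such a vector $Y[p]w_{i+1}$ and picks $x_i=Y(p)$, which is a legal move.

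By the definition of $\pi_{r_i}$, we have $X_i'(p)\le x_i$, with equality if $x_i$ is even. In the delay game, Player~$I$ answers $w_iu$ along a path to $p_{i+1}:=p$ as in~\eqref{eq:witness}. Its color $c_i$ satisfies
\begin{equation}\label{eq:virtual}
c_i\le x_i\odot x_{i-1},\qquad\text{and}\qquad c_i\ge x_i\ \text{ if $x_i$ is even}.
\end{equation}
Every entry of $Y[p]w_{i+1}$ other than $\bot$ has the form $x_i\odot c$, where $c$ is the color of a path on $w_{i+1}$ from $p$ to the state in question. The corresponding entry of $X_{i+1}$ is $1$ if $c\le x_i$, and $c$ otherwise. So the situation is restored for round $i+1$.

Suppose there are infinitely many rounds. If $\limsup_ix_i$ were even, then by~\eqref{eq:virtual} it would equal $\limsup_ic_i$. The run in the delay game would then be accepting, although Player~$I$ followed a winning strategy. Hence $\limsup_ix_i$ is odd.
\end{proof}

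\begin{lem}\label{lem:fromG}
If Player~$I$ wins $\game(\aut)$, then he wins $\Gamma_f(L(\aut))$ for every delay function $f$.
\end{lem}

\begin{proof}
We think of Player~$I$ as supplying his letters one at a time. All we use about $f$ is that every letter is eventually answered. Let $\rho_0\rho_1\rho_2\cdots$ be the run on the outcome, and let $c(s,t)$ be the color of the path $\rho_s\cdots\rho_t$. By \emph{time} $s$ we mean the moment at which Player~$I$ has supplied $s$ letters. He need not know $\rho_s$ at that time, but he learns it later.

Player~$I$ builds a play of $\game(\aut)$ that follows his winning strategy. Let $s_i$ be the time at which its round $i$ starts, with $s_0=0$, and let $b_i=X_i(\rho_{s_i})$. We show inductively that $b_i\ne\bot$, which holds for $i=0$. After step~2 and after each move of step~3, the current vector $Y$ and the current time $s$ will satisfy
\begin{equation}\label{eq:inv}
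b_i\odot c(s_i,s)\preceq Y(\rho_s),
\end{equation}
however Player~$O$ answers the outstanding letters.

Suppose the strategy picks $X_i'=X_iu$, and let $y$ be a loop of $X_i'$. Player~$I$ plays $uy$. He then repeats $y$ until the answers of Player~$O$ determine $\rho_{s_i}$ and show that some later state of the run has color at least $2$. If this never happens, the run is rejecting and he wins. Otherwise, he completes the current copy of $y$, say at time $s$, and lets Player~$O$ pick $r_i=b_i\odot2$ in $\game(\aut)$. We have $b_i\odot c(s_i,s)\preceq X_i'(\rho_s)$, and the left-hand side is at least $r_i$. So~\eqref{eq:inv} holds for $\pi_{r_i}X_i'$.

If the strategy advances by a word $w$, Player~$I$ plays $w$, which preserves~\eqref{eq:inv}. If it splits $Y=Y'\vee Y''$ at time $s$, he plays copies of the common loop until he knows $\rho_s$. He then lets Player~$O$ pick one of $Y'$ and $Y''$ that agrees with $Y$ at $\rho_s$. This vector satisfies~\eqref{eq:inv} at time $s$, and hence also after the copies of its loop.

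The left-hand side of~\eqref{eq:inv} is at most $h$. So $Y(\rho_s)\ne\bot$, the current vector is never constantly $\bot$, and $b_{i+1}\ne\bot$. As the strategy is winning, we may thus assume that there are infinitely many rounds and that $o=\limsup_ix_i$ is odd. Note that $o\ge3$.

Let $d_i=c(s_i,s_{i+1})$. The last current vector of round $i$ is $x_i\odot X_{i+1}$. Thus~\eqref{eq:inv} and the rules of the game give
\begin{equation}\label{eq:rounds}
b_i\odot d_i\preceq x_i\odot b_{i+1},\qquad b_i\le x_i,\qquad b_{i+1}=1\ \text{ or }\ b_{i+1}>x_i.
\end{equation}
For large $i$ we have $b_i\le x_i\le o$ and $b_{i+1}\le o$, so $d_i$ is not an even number greater than $o$. To see that $\limsup_id_i$ is odd, it remains to show that $d_i\ge o$ infinitely often.

Take a large $i$ with $x_i=o$. Then $b_i\odot d_i\preceq o$, which implies $b_i\odot d_i\ge o$. So $d_i\ge o$ or $b_i=o$. In the second case, \eqref{eq:rounds} for $i-1$ gives $b_{i-1}\le x_{i-1}<o$ and $b_{i-1}\odot d_{i-1}\preceq o$, and therefore $d_{i-1}\ge o$. Hence the run is rejecting.
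\end{proof}

We can now prove the upper bound and combine it with the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d=3N$. If Player~$O$ does not win $\Gamma_d(L(\aut))$, then Player~$I$ does. By Lemmas~\ref{lem:toG} and~\ref{lem:fromG}, he then wins $\Gamma_f(L(\aut))$ for every $f$. The other implication is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\aut$ have at most $n$ states and at most $k$ colors. If some integer between two colors is not a color, subtract $2$ from all colors above it. If all colors exceed $2$, subtract $2$ from all of them. These steps preserve the language and do not increase the number of colors. So we may assume that the colors form an interval starting at $1$ or $2$. If $1$ is the only color, Player~$O$ never wins. Otherwise, the largest color $h$ satisfies $2\le h\le k+1$.

A state with the $i$-th largest color has $\nu(q)\le i$, and every color in the interval occurs. Hence
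\[
M\le\prod_{i=1}^n\bigl(\min\{i,k\}+3\bigr)=\frac{(k+3)!}{6}\,(k+3)^{n-k}.
\]
Theorem~\ref{thm:upper} gives $\Lambda(n,k)=\bigo\bigl(k^8\cdot k!\,(k+3)^{n-k}\bigr)$.

For $n\ge k+9$, the lower bound is Theorem~\ref{thm:lower}. For $k\le n<k+9$ and $n\ge11$, apply that theorem with $n-9$ colors. This gives $\Lambda(n,k)\ge\gamma\,(n-9)!\ge\gamma\,k!/k^9$, which suffices because $n-k\le8$. The constant factors and the finitely many cases with $n\le10$ are absorbed by the choice of $c$.

For safety and B\"uchi automata, we have $h=2$ and $M=4^n$. For co-B\"uchi automata, we have $h=3$ and $M\le5^n$. The matching lower bounds are the cases $k=1$ and $k=2$ of Theorem~\ref{thm:lower}.
\end{proof}

\section{Computational Complexity of Delay Games}

The positions of $\game(\aut)$ mention at most two vectors, which makes the game small.

\begin{thm}\label{thm:algo}
Given an automaton $\aut$ with $n$ states and $k\ge2$ colors, one can decide whether Player~$O$ wins $\Gamma_f(L(\aut))$ for some $f$ in time $2^{\bigo(n\log k)}\cdot|\Sigma_I\times\Sigma_O|^{\bigo(1)}$.
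\end{thm}

\begin{proof}
As above, we may assume $2\le h\le k+1$. By Lemmas~\ref{lem:toG} and~\ref{lem:fromG}, the answer is positive if and only if Player~$I$ does not win $\game(\aut)$. This is a parity game on a graph with $(h+1)^{\bigo(n)}$ vertices: a vertex records the step of the round, at most two vectors, and one of the numbers $r_i$ and $x_i$. The vertex reached in step~4 has color $x_i$, the constant vector $\bot$ leads to a sink of color $1$, and all other vertices have color $0$.

To compute the edges, form the graph on pairs of vectors that has an edge from $(Y,Z)$ to $(Ya,Za)$ for every $a\in\Sigma_I$. Whether $X'=Xu$ for some $u$, whether $Yw\preceq Y'$ for some $w$, and whether two vectors have a common loop are reachability questions in this graph.

Calude et al.~\cite{CJKLS17} showed that a parity game with $m$ vertices and at most $\log_2m$ colors can be solved in time polynomial in $m$. Our game has at most $n+2$ colors, so this applies after padding it to at least $2^{n+2}$ vertices.
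\end{proof}

\section{Conclusion}

We determined the worst-case lookahead in delay games with deterministic parity conditions for all numbers of states and colors, up to a factor polynomial in the number of colors. For a fixed number of colors, and for safety, B\"uchi, and co-B\"uchi conditions, the bounds are tight up to a constant factor. The quadratic exponent of the earlier upper bound is unnecessary. The colors do matter, and each additional one raises the base of the exponential by one.

Three questions remain. We have not determined the exact polynomial factor in $k$. The automata of Theorem~\ref{thm:lower} use $\bigo(nk)$ input letters and $n$ output letters, and we do not know whether the same bases are attained over fixed alphabets. Finally, our upper bound relies on the colors of finite paths being linearly ordered by $\preceq$. Rabin, Streett, and Muller conditions have no such order in general, and it would be interesting to find the right form of Lemma~\ref{lem:thin} for them.

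\end{document}
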